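\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sse}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle\,#1\,\rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\RK}{\le_{\mathrm{RK}}}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{There may be no ordinal ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove it consistent, with the continuum arbitrarily large, that no
nonprincipal ultrafilter on $\w$ is nowhere dense or is a
$J_\alpha$-ultrafilter for a countable $\alpha$. This confirms a conjecture of
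Baumgartner and answers a question of Shelah. We also prove in ZFC that, for
countable limit $\alpha$, every $J_{\w^\alpha}$-ultrafilter is a
$J_{\w^\beta}$-ultrafilter for some $\beta<\alpha$. This settles a second
problem of Baumgartner.
\end{abstract}

\maketitle

\section{Ordinal and nowhere dense ultrafilters}

All ultrafilters in this paper are nonprincipal, and are on $\w$ unless another
countable set is indicated. Fix a family $I$ of subsets of a set $X$. Following
Baumgartner \cite{B}, call $u$ an $I$-{\em ultrafilter} if every $F:\w\to X$
carries some member of $u$ onto a member of $I$.

Two choices of $I$ concern us. The nowhere dense subsets of ${}^\w2$ give the
{\em nowhere dense} ultrafilters. These include the $P$-points and the discrete,
scattered and measure zero ultrafilters of \cite{B}. For the second choice,
write $\tp X$ for the order type of $X$ and put
$J_\alpha=\set{X\sse\w_1:\tp X<\alpha}$. An {\em ordinal} ultrafilter is one
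that is a $J_\alpha$-ultrafilter for some $\alpha<\w_1$. A
$J_{\alpha+1}$-ultrafilter is also called an $\alpha$-{\em ultrafilter}, and a
{\em proper} one if $\alpha$ is least with this property. The notation
$\w^\alpha$ always refers to ordinal exponentiation.

Under Martin's Axiom neither of the two classes contains the other
\cite[\S4]{B}. Baumgartner's paper ends with the conjecture that both may be
empty at once. We prove this, with the continuum as large as desired.

\begin{theorem}\label{main}
Assume CH, and let $\kappa$ be an infinite cardinal with
$\kappa^{\aleph_1}=\kappa$. There is a cardinal-preserving forcing extension in
which $2^{\aleph_0}=\kappa$ and every ultrafilter $u$ has the following
properties.
\begin{enumerate}
\item[(i)] There is $F:\w\to{}^\w2$ such that $F(A)$ is somewhere dense for all
$A\in u$.
\item[(ii)] For every $\alpha<\w_1$ there is $F:\w\to\w^\alpha$ such that
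$\tp F(A)=\w^\alpha$ for all $A\in u$.
\end{enumerate}
Thus the extension has no nowhere dense ultrafilters and no ordinal
ultrafilters.
\end{theorem}

Shelah proved that there may be no $P$-points (see \cite{W}), and Chodounsk\'y
and Guzm\'an \cite{CG} obtained this with a large continuum; see also
\cite{CGV}. The consistency of (i) alone is due to Shelah \cite{S1} for
$2^{\aleph_0}=\aleph_2$, and to Cancino-Manr\'iquez and Zapletal \cite{CZ} for
larger values.

The new assertion is (ii). Its consistency was raised in the introduction to
\cite{S1}, and asked for again in \cite[Question 3.12]{S2} and in \cite{St}.
Baumgartner showed that a proper $\w^{\alpha+1}$-ultrafilter has a $P$-point
below it in the Rudin-Keisler ordering $\RK$ \cite[Theorem 4.6]{B}, so a model
without $P$-points takes care of successor exponents. That reduction fails at
limits: under CH, Laflamme \cite{L} constructed an $\w^\w$-ultrafilter with no
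$P$-point below it. To our knowledge it was open even whether ZFC proves that
$\w^\w$-ultrafilters exist.

In \S2 we derive (ii) from a principle about lower bounds in ultrapowers of
$\w$. In \S3 and \S4 we force this principle together with (i). The last
section, which uses no forcing, proves the following.

\begin{theorem}\label{limit}
(ZFC) If $\alpha<\w_1$ is a limit ordinal, then every
$J_{\w^\alpha}$-ultrafilter is a $J_{\w^\beta}$-ultrafilter for some
$\beta<\alpha$.
\end{theorem}

Whether there can be a counterexample, even under CH or MA, is left open at the
beginning of \cite[\S4]{B}. Starosolski \cite{St} proved the case $\alpha=\w$
and asked about the remaining limit ordinals.

\section{Products and lower bounds}

When an ultrafilter $u$ is under discussion, ``for almost all $k$'' means for all
$k$ in some member of $u$. For $f,g\in{}^\w\w$, write $f\le_u g$ if
$f(k)\le g(k)$ for almost all $k$. Call $f$ {\em $u$-unbounded} if
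$\set{k:f(k)\ge n}\in u$ for every $n$.

The {\em depth} of a sequence $\seq{A_n:n<\w}$ of members of $u$ is the function
$h$ such that $h(k)$ is the largest $n\le k$ with $k\in A_0\cap\dots\cap A_n$,
or $0$ if there is no such $n$. It is $u$-unbounded, and if $c\le_u h$ then
$k\in A_{c(k)}$ for almost all $k$.

For a set $X$ of pairs let $X_n=\set{m:(n,m)\in X}$. The product $v\times w$ of
two ultrafilters consists of all $X\sse\w\times\w$ with
$\set{n:X_n\in w}\in v$. Call $u$ {\em product-free} if there are no $v,w$ with
$v\times w\RK u$. The next proposition is a form of Puritz's characterization of
products \cite{P}.

\begin{proposition}\label{puritz}
A product-free ultrafilter $u$ has the following property.
\begin{enumerate}
\item[$(*)$] If $\f$ and $h$ are $u$-unbounded, then there is $\psi\in{}^\w\w$
such that $\psi\circ\f$ is $u$-unbounded and $\psi\circ\f\le_u h$.
\end{enumerate}
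\end{proposition}

\begin{proof}
Suppose $(*)$ fails for $\f$ and $h$. Put $v=h(u)$ and $w=\f(u)$, and let
$X\in v\times w$. Set $Y_n=X_n$ if $X_n\in w$, and $Y_n=\w$ otherwise. Let
$\psi$ be the depth of $\seq{Y_n:n<\w}$. Then $\psi\circ\f$ is $u$-unbounded, so
$h\le_u\psi\circ\f$. For almost all $k$ we therefore have both
$\f(k)\in Y_{h(k)}$ and $X_{h(k)}\in w$, which give $(h(k),\f(k))\in X$. Hence
$k\mapsto(h(k),\f(k))$ maps $u$ to $v\times w$.
\end{proof}

Consider the following principle.
\begin{enumerate}
\item[(L)] If $u$ is product-free and $H$ is a family of at most $\aleph_1$
$u$-unbounded functions, then there is a $u$-unbounded $c$ such that
$c\le_u h$ for all $h\in H$.
\end{enumerate}
As usual $\mathfrak d$ is the dominating number, which is the cofinality of
${}^\w\w$ under the pointwise ordering.

\begin{theorem}\label{reduction}
If $\mathfrak d=\aleph_1$ and {\rm(L)} holds, then every ultrafilter satisfies
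{\rm(ii)} of Theorem \ref{main}.
\end{theorem}

\begin{proof}
For $0<\alpha<\w_1$ fix a nondecreasing sequence of ordinals $\alpha_n<\alpha$
with $\sup_n(\alpha_n+1)=\alpha$. Identify $\w^\alpha$ with the
lexicographically ordered set $\set{(n,\xi):n<\w,\ \xi<\w^{\alpha_n}}$. We use
Kat\v etov's ideals $\Fin^\alpha$ on $\w^\alpha$. Here $\Fin^0=\{\emptyset\}$,
and for $\alpha>0$ a set $X$ is in $\Fin^\alpha$ iff $X_n\in\Fin^{\alpha_n}$ for
all but finitely many $n$. By induction, a subset of $\w^\alpha$ that is not in
$\Fin^\alpha$ has order type $\w^\alpha$.

Also by induction, there is a monotone map $g\mapsto Y^\alpha(g)$ from
${}^\w\w$, ordered pointwise, onto a cofinal subset of $(\Fin^\alpha,\sse)$.
Indeed, after rearranging coordinates we may regard $g$ as a number $m$ together
with functions $g_n\in{}^\w\w$, and we put
\[
Y^\alpha(g)=\set{(n,\xi)\in\w^\alpha: n<m\text{ or }\xi\in Y^{\alpha_n}(g_n)}.
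\]
In the same way $\prod_n\Fin^{\alpha_n}$, ordered by coordinatewise inclusion,
has a cofinal subset that is a monotone image of ${}^\w\w$. Since
$\mathfrak d=\aleph_1$, this product has a cofinal family
$\set{\seq{Z^i_n:n<\w}:i<\w_1}$.

We prove by induction on $\alpha$ that for every $u$ there is
$F:\w\to\w^\alpha$ such that $F^{-1}(X)\notin u$ for all $X\in\Fin^\alpha$. Call
such an $F$ an $\alpha$-{\em witness} for $u$. It satisfies
$F(A)\notin\Fin^\alpha$ for all $A\in u$, so it is as required in (ii). The case
$\alpha=0$ is trivial, so let $\alpha>0$.

{\em Case 1.} $v\times w\RK u$ for some $v$ and $w$. It is enough to find an
$\alpha$-witness for $v\times w$. Let $F_n$ be an $\alpha_n$-witness for $w$ and
put $F(n,m)=(n,F_n(m))$. If $X\in\Fin^\alpha$, then for all but finitely many
$n$ the $n$th section of $F^{-1}(X)$, which is $F_n^{-1}(X_n)$, is not in $w$.
So $F^{-1}(X)\notin v\times w$.

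{\em Case 2.} $u$ is product-free. Let $F_n$ be an $\alpha_n$-witness for $u$.
The sets $A^i_n=\set{k:F_n(k)\notin Z^i_n}$ belong to $u$. Let $h_i$ be the depth
of $\seq{A^i_n:n<\w}$. By (L) there is a $u$-unbounded $c$ with $c\le_u h_i$ for
all $i<\w_1$. Put $F(k)=(c(k),F_{c(k)}(k))$. Given $X\in\Fin^\alpha$, choose $i$
and $m$ so that $X_n\sse Z^i_n$ for all $n\ge m$. For almost all $k$ we have
$c(k)\ge m$ and $k\in A^i_{c(k)}$, and hence $F(k)\notin X$.
\end{proof}

\section{Forcing with one ultrafilter}

For $s\in{}^{<\w}2$ let $[s]=\set{y\in{}^\w2:s\sse y}$, and let $\Q$ be the set
of eventually zero elements of ${}^\w2$. Two partitions
$\seq{[s_i]:i<n}$ and $\seq{[s'_i]:i<n}$ of ${}^\w2$ determine a homeomorphism
$s_i{}^\frown y\mapsto s'_i{}^\frown y$. These homeomorphisms form a countable
group $\Gamma$, one of Thompson's groups, and they preserve $\Q$. We use
$\Gamma$ because of the following property.
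\begin{equation}\label{move}
\text{If $N$ is nowhere dense, then $\gamma N\cap N=\emptyset$ for some
$\gamma\in\Gamma$.}
\end{equation}
To see this, take a nonempty $s$ with $[s]\cap N=\emptyset$. Each of $[s]$ and
its complement can be partitioned into $|s|$ basic clopen sets, so some
$\gamma\in\Gamma$ interchanges $[s]$ with its complement.

Fix finite sets $B_0\sse B_1\sse\cdots$ with $1\in B_0$ and
$\bigcup_iB_i=\Gamma$. Let $C=\prod_{i<\w}B_i$ and $C_n=\prod_{i<n}B_i$. For a
sequence $z$ of group elements of length at least $m$, put
$\pi_m(z)=z_0z_1\cdots z_{m-1}$. In particular $\pi_0(z)=1$.

Let $u$ be an ultrafilter. A condition in $R(u)$ is a triple $p=(\s,\f,t)$ such
that $\s\in\bigcup_nC_n$, the function $\f$ is $u$-unbounded with $\f(k)\le k$
for all $k$, and $t:\w\to\Q$. We write $\f_p$ and $t_p$ when necessary. The
sequence $\s$ is the {\em stem} of $p$, and $p$ is {\em stemless} if $\s$ is
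empty. For $z\in C$ define $x^p_z:\w\to\Q$ by
\[
x^p_z(k)=\pi_{\f(k)}(z)\,t(k),
\]
and let $[p]=\set{x^p_z:\s\sse z\in C}$. Put $q\le p$ iff $[q]\sse[p]$.

Give ${}^\w\Q$ the product of the discrete topologies. Then $z\mapsto x^p_z$ is
continuous, so $[p]$ is compact. If the stem of $p$ has length at least $\f(k)$,
then all members of $[p]$ have the same value at $k$. A generic filter therefore
determines a function $x:\w\to\Q$. For each $p$ in the filter and each $k$, some
member of $[p]$ agrees with $x$ at $k$.

{\em Remark.} The idea of dividing $\w$ into pieces that lie outside $u$, and
merging pieces as conditions are extended, is Shelah's \cite{S1}. He defines two
forcings of this kind. The first destroys nowhere dense ultrafilters, but its
fusion argument depends on a game. The second has ordinary fusion but, as he
notes, does not serve that purpose. Property \eqref{move} gives $R(u)$ both
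features. The proof of (a) below, in which $u$ chooses between two translates,
is related to the parity argument of \cite{CG,CGV}.

\begin{theorem}\label{generic}
Let $u$ be an ultrafilter in a model $M$, let $x$ be $R(u)$-generic over $M$,
and let $N$ be a closed nowhere dense set coded in $M$.
\begin{enumerate}
\item[(a)] There is $A\in u$ such that $x(k)\notin N$ for all $k\in A$.
\item[(b)] If $u$ satisfies $(*)$ in $M$ and $h\in M$ is $u$-unbounded, then
there is $A\in u$ such that $[x(k)\rest h(k)]\cap N=\emptyset$ for all $k\in A$.
\end{enumerate}
\end{theorem}

{\em Proof.} Work in $M$. Both parts use the following way of extending a
condition.

\begin{lemma}\label{slow}
Let $p=(\s,\f,t)\in R(u)$ and let $d_j\in\Gamma$ for $j<\w$. There is
$e\in{}^\w\w$ tending to infinity with the following property. Whenever
$\psi\le e$ pointwise and $\psi\circ\f$ is $u$-unbounded, there is a condition
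$q=(\emptyset,\psi\circ\f,t')\le p$ such that
$t'(k)=d_{\psi(\f(k))}\,t(k)$ for almost all $k$. In particular, the stemless
conditions are dense.
\end{lemma}

\begin{proof}
Let $n=|\s|$, and let $E_j$ be the finite set
\[
\{\pi_n(\s)\}\cup\set{\pi_i(z)d_i:i\le j,\ z\in C}.
\]
Choose $n\le m_0<m_1<\cdots$ with $E_j^{-1}E_j\sse B_{m_j}$. Put $e(m)=0$ for
$m\le m_0$, and $e(m)=j$ for $m_j<m\le m_{j+1}$. Note that $e(m)\le m$.

Let $\psi$ be as in the statement. Given $z\in C$, define
\[
w_m=\begin{cases}
\pi_{\min(m,n)}(\s)&\text{if }m\le m_0,\\
\pi_{\psi(m)}(z)\,d_{\psi(m)}&\text{if }m>m_0,
\end{cases}
\qquad\quad z'_m=w_m^{-1}w_{m+1}.
\]
Then $z'_m=\s_m$ for $m<n$, and $z'_m=1$ for $n\le m<m_0$. If
$m_j\le m<m_{j+1}$, then $w_m,w_{m+1}\in E_j$, so $z'_m\in B_m$. Thus
$\s\sse z'\in C$. Since $w_0=1$, we have $\pi_m(z')=w_m$ for all $m$.

If $\f(k)\le m_0$, put $t'(k)=w_{\f(k)}t(k)$. This does not depend on $z$, and
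$\psi(\f(k))=0$ for these $k$. For all other $k$ put
$t'(k)=d_{\psi(\f(k))}t(k)$. The resulting condition $q$ satisfies
$x^q_z=x^p_{z'}$ for every $z\in C$, so $q\le p$. For the last assertion take
$\psi=e$.
\end{proof}

Now fix $p=(\s,\f,t)$. For each part we find an extension of $p$ forcing the
conclusion. The set $N_j=\bigcup_{z\in C}\pi_j(z)^{-1}N$ is a finite union of
closed nowhere dense sets. By \eqref{move} choose $\gamma_j\in\Gamma$ with
$\gamma_jN_j\cap N_j=\emptyset$.

For (a), apply Lemma \ref{slow} twice, once with $d_j=1$ and once with
$d_j=\gamma_j$. In both cases take for $\psi$ the minimum of the two functions
$e$. This gives conditions $q_0,q_1\le p$. For each $k$, with $j=\psi(\f(k))$,
either $t(k)\notin N_j$ or $\gamma_jt(k)\notin N_j$. One of these alternatives
holds for almost all $k$. For the corresponding $q_i$ there is $A\in u$ such
that $x^{q_i}_z(k)\notin N$ for all $k\in A$ and all $z\in C$. This $q_i$ is as
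required.

For (b), let $y\in{}^\w2$ be the limit of $t$ along $u$. Choose
$d_j\in\{1,\gamma_j\}$ with $d_jy\notin N_j$, and put
\[
A_j=\set{k:[(\pi_j(z)d_jt(k))\rest h(k)]\cap N=\emptyset
\text{ for all }z\in C}.
\]
Each of the finitely many homeomorphisms $\pi_j(z)d_j$ takes $y$ outside the
closed set $N$. Since $t$ converges to $y$ along $u$ and $h$ is $u$-unbounded, it
follows that $A_j\in u$. Let $g$ be the depth of $\seq{A_j:j<\w}$. By $(*)$ there
is $\psi_0$ such that $\psi_0\circ\f$ is $u$-unbounded and
$\psi_0\circ\f\le_u g$.

Take $e$ from Lemma \ref{slow} for these $d_j$, and let $\psi=\min(\psi_0,e)$.
Then $\psi\circ\f$ is $u$-unbounded, and $k\in A_{\psi(\f(k))}$ for almost all
$k$. So for the condition $q\le p$ given by the lemma there is $A\in u$ such
that $[x^q_z(k)\rest h(k)]\cap N=\emptyset$ for all $k\in A$ and all $z\in C$.
This proves Theorem \ref{generic}.\qed

\medskip

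Next we set up fusion. For stemless $p$ and $\s\in C_n$ let
$p|\s=(\s,\f_p,t_p)$. For stemless $r$ and $p$, write $r\le_np$ if
\begin{itemize}
\item $r|\s\le p|\s$ for all $\s\in C_n$, and
\item $\f_r(k)=\f_p(k)$ and $t_r(k)=t_p(k)$ whenever
$\min(\f_r(k),\f_p(k))<n$.
\end{itemize}
These relations are transitive, $\le_{n+1}$ implies $\le_n$, and $\le_0$ is
$\le$. Put $p^{<n}=(\f_p\rest n,t_p\rest n)$. Because $\f_p(k)\le k$, the
relation $r\le_np$ implies $r^{<n}=p^{<n}$.

\begin{proposition}\label{fusion}
Let $p$ be stemless and let $n<\w$.
\begin{enumerate}
\item[(a)] The set $\set{p|\s:\s\in C_n}$ is predense below $p$.
\item[(b)] If $\s\in C_n$ and $q\le p|\s$, then there is $r\le_np$ with
$r|\s\le q$.
\item[(c)] If $p_{m+1}\le_mp_m$ for all $m\ge n$, then there is $q$ with
$q\le_mp_m$ for all $m\ge n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $q\le p$ be stemless. The finitely many closed sets
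$\set{z:x^q_z\in[p|\s]}$ cover $C$, so one of them has nonempty interior. Hence
$q|\tau\le p|\s$ for some $\tau$ and $\s$.

(b) We may assume that $q$ is stemless. Define
\[
(\f_r(k),t_r(k))=\begin{cases}
(\f_p(k),t_p(k))&\text{if }\f_p(k)<n,\\
(\f_q(k),t_q(k))&\text{if }\f_p(k),\f_q(k)\ge n,\\
(n,\ \pi_n(\s)^{-1}\pi_{\f_q(k)}(\s)t_q(k))&\text{if }\f_q(k)<n\le\f_p(k).
\end{cases}
\]
The middle case applies to almost all $k$, and always $\f_r(k)\le k$. So this
defines a stemless condition $r$, which satisfies the second clause in the
definition of $r\le_np$.

If $\s\sse z\in C$, then $x^r_z(k)=x^q_z(k)$ for all $k$. In the last two cases
this is immediate, and in the first it holds because $x^q_z\in[p|\s]$. Thus
$r|\s\le q\le p|\s$.

Now let $\tau\in C_n$. Put $m(k)=\min(\f_p(k),n)$, which equals
$\min(\f_r(k),n)$, and define $T:{}^\w\Q\to{}^\w\Q$ by
\[
(Tx)(k)=\pi_{m(k)}(\tau)\,\pi_{m(k)}(\s)^{-1}x(k).
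\]
Then $T$ maps $[p|\s]$ onto $[p|\tau]$ and $[r|\s]$ onto $[r|\tau]$. Hence
$r|\tau\le p|\tau$.

(c) For each $k$ the pair $(\f_{p_l}(k),t_{p_l}(k))$ is the same for all large
$l$. Let $(\f_q(k),t_q(k))$ be its final value. Fix $m\ge n$. Since
$p_l\le_mp_m$ for all $l\ge m$, the second clause in the definition of
$q\le_mp_m$ holds. In particular
\[
\set{k:\f_q(k)<m}=\set{k:\f_{p_m}(k)<m}\notin u.
\]
As $m$ was arbitrary, $q$ is a condition. If $\s\in C_m$ and $\s\sse z\in C$,
then $x^q_z=\lim_lx^{p_l}_z$ lies in the closed set $[p_m|\s]$. So
$q\le_mp_m$.
\end{proof}

\section{Iteration along a partial ordering}

By Theorem \ref{reduction}, the following result implies Theorem \ref{main}.

\begin{theorem}\label{model}
Assume CH, and let $\kappa$ be an infinite cardinal with
$\kappa^{\aleph_1}=\kappa$. There is a cardinal-preserving forcing extension in
which $2^{\aleph_0}=\kappa$, $\mathfrak d=\aleph_1$, {\rm(L)} holds, and there
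are no nowhere dense ultrafilters.
\end{theorem}

{\em Proof.} We iterate the forcings $R(u)$ with countable support along a
well-founded partial ordering. Iterations of this kind were studied by Groszek
and Jech \cite{GJ}, and the fusion argument is modeled on that of Baumgartner and
Laver \cite{BL}. We prove the facts that are needed.

Let $(W,\prec)$ be a well-founded strict partial ordering in which every set
$W_\xi=\set{\eta:\eta\prec\xi}$ has size at most $\aleph_1$. Call $S\sse W$
{\em initial} if it is closed downward, and {\em small} if it is initial and
$|S|\le\aleph_1$. Every subset of $W$ of size at most $\aleph_1$ is contained in
a small set.

The forcings $P_S$, for initial $S$, are defined by recursion on $\prec$. For
each $\xi$ we are given a $P_{W_\xi}$-name $\dot u_\xi$ for an ultrafilter. A
condition in $P_S$ is a function $p$ with countable domain contained in $S$, such
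that each $p(\xi)$ is a nice $P_{W_\xi}$-name for an element of $R(\dot u_\xi)$.
Put $q\le p$ iff $\dom p\sse\dom q$ and
\[
q\rest W_\xi\Vdash q(\xi)\le p(\xi)\qquad\text{for all }\xi\in\dom p.
\]
Write $P=P_W$. We shall choose $W$ and the names $\dot u_\xi$ later. The next
three lemmas hold for every choice, and so they also apply to each $P_S$.

If $S$ is initial, $p\in P$, and $q\in P_S$ extends $p\rest S$, then
$q\cup p\rest(W-S)$ extends both $p$ and $q$. Hence $P_S$ is a complete
subordering of $P$. For generic $G\sse P$ write $G_S=G\cap P_S$. A statement
about $V[G_S]$ that is forced by $p$ is also forced by $p\rest S$. The forcing
$P_{W_\xi\cup\{\xi\}}$ is equivalent to $P_{W_\xi}*R(\dot u_\xi)$, so coordinate
$\xi$ yields a function $x_\xi$ that is $R(u_\xi)$-generic over $V[G_{W_\xi}]$.

Call $p\in P$ stemless if the empty condition forces every $p(\xi)$ to be
stemless. Such conditions are dense. Let $p$ be stemless and let $a\sse\dom p$ be
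finite. For $\s:a\to C_n$, obtain $p|\s$ from $p$ by replacing $p(\xi)$ with a
name for $p(\xi)|\s(\xi)$ for each $\xi\in a$. For stemless $q$, write
$q\le_{a,n}p$ if $q\le p$ and $q\rest W_\xi\Vdash q(\xi)\le_np(\xi)$ for all
$\xi\in a$. This relation is transitive, and it implies $q|\s\le p|\s$ for all
$\s:a\to C_n$.

\begin{lemma}\label{itfusion}
Let $p$ be stemless, let $a\sse\dom p$ be finite, and let $n<\w$.
\begin{enumerate}
\item[(a)] The conditions $p|\s$, for $\s:a\to C_n$, are predense below $p$.
\item[(b)] If $D\sse P$ is dense and open, then there is $r\le_{a,n}p$ such that
$r|\s\in D$ for all $\s:a\to C_n$.
\item[(c)] Suppose $p_{m+1}\le_{a_m,m}p_m$ for all $m$, where the finite sets
$a_m\sse\dom p_m$ increase and $\bigcup_ma_m=\bigcup_m\dom p_m$. Then there is
$q$ with domain $\bigcup_ma_m$ such that $q\le_{a_m,m}p_m$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
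(a) Given $q\le p$, treat the elements $\xi$ of $a$ one at a time. By Proposition
\ref{fusion}(a) we can extend $q\rest W_\xi$ to force, for a particular
$\s(\xi)\in C_n$, that $q(\xi)$ is compatible with $p(\xi)|\s(\xi)$. Then replace
$q(\xi)$ by a name for a common extension. The final condition extends both the
original $q$ and $p|\s$.

(b) As $D$ is open, it suffices to deal with one $\s$ and repeat finitely many
times. Choose a stemless $q\le p|\s$ in $D$. Define a stemless $r$ with domain
$\dom q$ as follows.
\begin{itemize}
\item For $\xi\in a$, use Proposition \ref{fusion}(b) to choose $r(\xi)$ so that
the following is forced: $r(\xi)\le_np(\xi)$, and if $q(\xi)\le p(\xi)|\s(\xi)$
then $r(\xi)|\s(\xi)\le q(\xi)$.
\item For $\xi\in\dom p-a$, let $r(\xi)$ name $q(\xi)$ if $q(\xi)\le p(\xi)$, and
$p(\xi)$ otherwise.
\item For the remaining $\xi$, let $r(\xi)=q(\xi)$.
\end{itemize}
Then $r\le_{a,n}p$. We check by induction on $\xi\in\dom q$ that
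$(r|\s)\rest W_\xi$ forces $(r|\s)(\xi)\le q(\xi)$. The inductive hypothesis
gives $(r|\s)\rest W_\xi\le q\rest W_\xi$. For $\xi\in\dom p$ this condition
therefore forces $q(\xi)\le(p|\s)(\xi)$, and the choice of $r(\xi)$ gives the
conclusion. For the other $\xi$ it is trivial. Thus $r|\s\le q$.

(c) For $\xi\in\bigcup_ma_m$ let $n_\xi$ be least with $\xi\in a_{n_\xi}$. Let
$q(\xi)$ name the condition obtained from $\seq{p_m(\xi):m\ge n_\xi}$ by
Proposition \ref{fusion}(c) if the hypothesis of that statement holds, and
$p_{n_\xi}(\xi)$ otherwise. We claim that $q\rest W_\xi$ forces
$q(\xi)\le p_m(\xi)$ whenever $\xi\in\dom p_m$, and forces
$q(\xi)\le_mp_m(\xi)$ whenever $\xi\in a_m$. If this holds below $\xi$, then
$q\rest W_\xi\le p_m\rest W_\xi$ for all $m$. So $q\rest W_\xi$ forces that the
$p_m(\xi)$ decrease and that the hypothesis of Proposition \ref{fusion}(c) holds.
The claim for $\xi$ follows.
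\end{proof}

We use the lemma in the following way. Starting from a stemless $p_0$, at step
$n$ we choose $a_n$ and a dense open set $D_n$, which may depend on $p_n$, and
obtain $p_{n+1}$ from (b). Routine bookkeeping arranges that $|a_n|\le n$ and that
(c) applies. The resulting $q$ satisfies $q|\s\in D_n$ for all $n$ and all
$\s:a_n\to C_n$. We call this construction a {\em fusion}. Put $\ell_n=|C_n|^n$.

\begin{lemma}\label{sacks}
Let $G\sse P$ be generic.
\begin{enumerate}
\item[(a)] For every $f:\w\to V$ in $V[G]$ there is $\seq{Y_n:n<\w}\in V$ such
that $|Y_n|\le\ell_n$ and $f(n)\in Y_n$ for all $n$.
\item[(b)] Every nowhere dense subset of ${}^\w2$ in $V[G]$ is contained in a
closed nowhere dense set coded in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Below any given condition, carry out a fusion in which $D_n$ consists of the
conditions deciding $\dot f(n)$. Let $Y_n$ be the set of values decided by the
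conditions $q|\s$ for $\s:a_n\to C_n$. By Lemma \ref{itfusion}(a), $q$ forces
$\dot f(n)\in Y_n$.

(b) This is a standard consequence of (a). Let $N$ be nowhere dense. For each $m$
there are $g(m)>m$ and a function from $[m,g(m))$ to $2$ that no element of $N$
extends. By (a), $g$ is bounded by a function in $V$. So $V$ contains a partition
of $\w$ into finite intervals such that each interval $K$ carries some
$\nu_K\in{}^K2$ extended by no element of $N$.

Group the intervals into consecutive blocks $b_n$, where $b_n$ is the union of
$\ell_n$ intervals. Let $f(n)\in{}^{b_n}2$ be the union of the $\nu_K$ with
$K\sse b_n$, and take $Y_n\sse{}^{b_n}2$ as in (a). In $V$ choose
$\rho_n\in{}^{b_n}2$ so that, for each $i<|Y_n|$, it agrees with the $i$th member
of $Y_n$ on the $i$th interval of $b_n$. Each $\rho_n$ extends some $\nu_K$. Hence
$N$ is contained in the closed nowhere dense set
$\set{y:\forall n\ \rho_n\not\sse y}$.
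\end{proof}

\begin{lemma}\label{size}
$P$ has a dense subset of size at most $(|W|+\aleph_1)^{\aleph_0}$, and $P$
satisfies the $\aleph_2$-chain condition.
\end{lemma}

\begin{proof}
Below any given condition, carry out a fusion in which $D_n$ consists of the
conditions deciding $p_n(\xi)^{<n}$ for all $\xi\in a_n$. The resulting $q$ forces
$q(\xi)^{<n}=p_n(\xi)^{<n}$ for $\xi\in a_n$. So for all $n$, all $\s:a_n\to C_n$
and all $\xi\in a_n$, the condition $(q|\s)\rest W_\xi$ decides $q(\xi)^{<n}$.
Call the sequence $\seq{a_n:n<\w}$, together with the list of these decisions, a
{\em code} for $q$. There are at most $(|W|+\aleph_1)^{\aleph_0}$ codes.

Suppose $q$ and $q'$ have the same code, and hence the same domain. We show by
induction on $\xi$ in this domain that $q\rest W_\xi\Vdash q(\xi)=q'(\xi)$. Let
$\xi\in a_n$ and $\s:a_n\to C_n$. The inductive hypothesis gives
$(q|\s)\rest W_\xi\le(q'|\s)\rest W_\xi$. So $(q|\s)\rest W_\xi$ forces
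$q(\xi)^{<n}=q'(\xi)^{<n}$. As $\s$ varies these conditions are predense below
$q\rest W_\xi$, and $n$ may be taken arbitrarily large. This completes the
induction. Thus $q\le q'$, and by symmetry $q'\le q$. Choosing one condition for
each code that occurs gives the desired dense set.

Now consider $\aleph_2$ conditions. By CH we may assume that their domains form a
$\Delta$-system. Let $S$ be a small set containing the root. By the first part
and CH, $P_S$ has a dense subset of size at most $\aleph_1$. So for two of the
conditions, say $p$ and $p'$, some $r\in P_S$ extends both $p\rest S$ and
$p'\rest S$. Then $r\cup p\rest(W-S)\cup p'\rest(W-S)$ extends $p$ and $p'$.
\end{proof}

By Lemmas \ref{sacks}(a) and \ref{size}, $P$ preserves cardinals and forces
$\mathfrak d=\aleph_1$.

For each initial $S$ fix a dense set $D_S\sse P_S$ as in Lemma \ref{size}. A
{\em countable $S$-name} is a countable set of pairs $(\check n,r)$ with $n<\w$
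and $r\in D_S$. Every $A\sse\w$ in $V[G_S]$ has such a name. Indeed, take any
$P_S$-name $\dot A$ for $A$, and for each $n\in A$ choose a condition in
$G\cap D_S$ forcing $n\in\dot A$. By Lemma \ref{sacks}(a) these conditions lie in
a countable set $E\sse D_S$ of $V$. Then
$\set{(\check n,r):r\in E,\ r\Vdash n\in\dot A}$ has value $A$. Through a fixed
coding, the same applies to elements of ${}^\w\w$.

If $S$ is small, there are at most $\aleph_1$ countable $S$-names. A $P_S$-name
$\dot u$ for an ultrafilter is determined, up to forced equality, by the set of
pairs $(\dot A,r)$ such that $\dot A$ is a countable $S$-name, $r\in D_S$ and
$r\Vdash\dot A\in\dot u$. So there are at most $2^{\aleph_1}\le\kappa$ such
names, up to forced equality.

We can now choose $W$. It is the union of a continuous increasing sequence
$\seq{W^\nu:\nu<\w_2}$ of initial sets. The set $W^0$ consists of $\kappa$
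minimal points, each labeled with the name of a fixed ultrafilter of $V$. To form
$W^{\nu+1}$, consider every small $S\sse W^\nu$ and every $P_S$-name $\dot u$ for
an ultrafilter, up to forced equality. For each such pair add a new point $\xi$
with $W_\xi=S$ and $\dot u_\xi=\dot u$. Since $\kappa^{\aleph_1}=\kappa$, we have
$|W|=\kappa$. Every small subset of $W$ is contained in some $W^\nu$, so every
pair $(S,\dot u)$ with $S$ small is treated.

Let $G\sse P$ be generic. Counting countable $W$-names gives
$2^{\aleph_0}\le\kappa$ in $V[G]$. No set $[p]$ with $p\in R(u)$ is a singleton,
because $\f_p$ is unbounded and all but finitely many $B_i$ contain the
homeomorphism that changes the first digit. By genericity the functions $x_\xi$,
$\xi\in W^0$, are therefore distinct. So $2^{\aleph_0}=\kappa$.

\begin{lemma}\label{reflect}
In $V[G]$, let $u$ be an ultrafilter and let $H\sse{}^\w\w$ have size at most
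$\aleph_1$. There is $\xi\in W$ such that, with $M=V[G_{W_\xi}]$, we have
$H\sse M$ and $u_\xi=u\cap M$, and if $u$ satisfies $(*)$ then $u_\xi$ satisfies
$(*)$ in $M$.
\end{lemma}

\begin{proof}
Fix a name $\dot u$ for $u$ that is forced to be an ultrafilter, and $\aleph_1$
names for functions whose values include all members of $H$. By the chain
condition, every nice $P$-name for a real is a $P_S$-name for some small $S$. In
$V$ we build a continuous increasing sequence $\seq{S_i:i<\w_1}$ of small sets.
Choose $S_0$ so that the names for members of $H$ may be taken to be
$P_{S_0}$-names.

Suppose $S_i$ is given. For each countable $S_i$-name $\dot A$, choose a maximal
antichain in $P$ of conditions deciding $\dot A\in\dot u$. For each pair
$\dot\f,\dot h$ of countable $S_i$-names, choose a nice $P$-name $\dot\psi$ that
is forced to witness $(*)$ for $\dot u,\dot\f,\dot h$ whenever these name suitable
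functions and a witness exists. Take $S_{i+1}$ so large that all these antichains
are contained in $P_{S_{i+1}}$ and all these $\dot\psi$ are $P_{S_{i+1}}$-names.

Let $S=\bigcup_iS_i$. A countable $S$-name mentions only countably many
coordinates, so every real of $V[G_S]$ belongs to some $V[G_{S_i}]$. Let $\dot v$
consist of all pairs $(\dot A,r)$ such that $\dot A$ is a countable $S_i$-name for
some $i$, the condition $r$ lies in the antichain chosen for $\dot A$, and
$r\Vdash\dot A\in\dot u$. Then $\dot v$ is a $P_S$-name, and $P$ forces
$\dot v=\dot u\cap V[\dot G_S]$. In particular $P_S$ forces that $\dot v$ is an
ultrafilter. Take $\xi$ with $W_\xi=S$ and $\dot u_\xi$ forced equal to $\dot v$.
If $u$ satisfies $(*)$, then the names $\dot\psi$ provide the required witnesses
in $M$.
\end{proof}

To finish, let $u$ be an ultrafilter in $V[G]$ and let $H$ be a family of at most
$\aleph_1$ $u$-unbounded functions. Take $\xi$ and $M$ from Lemma \ref{reflect},
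and put $x=x_\xi$.

Suppose that $x(A)$ is nowhere dense for some $A\in u$. By Lemma \ref{sacks}(b)
it is contained in a closed nowhere dense set $N$ coded in $V$, and hence in $M$.
Theorem \ref{generic}(a) gives a member of $u_\xi\sse u$ on which $x$ avoids $N$.
This member is disjoint from $A$, a contradiction. So $u$ is not nowhere dense.

Finally, suppose that $u$ is product-free. By Proposition \ref{puritz} and the
choice of $\xi$, the ultrafilter $u_\xi$ satisfies $(*)$ in $M$. Let
$y\in{}^\w2$ be the limit of $x$ along $u$, and define
\[
c(k)=\max\set{l\le k:x(k)\rest l=y\rest l}.
\]
Then $c$ is $u$-unbounded. By Lemma \ref{sacks}(b), $y$ belongs to a closed
nowhere dense set $N$ coded in $V$. Let $h\in H$. By Theorem \ref{generic}(b), for
almost all $k$ the set $[x(k)\rest h(k)]$ is disjoint from $N$, and so does not
contain $y$. For these $k$ we have $c(k)<h(k)$. Hence (L) holds, and Theorems
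\ref{model} and \ref{main} are proved.\qed

\section{Limit exponents}

We return to ZFC and prove Theorem \ref{limit}. As in \S2, the task is to combine
countably many functions into one. We begin with finitely many.

\begin{lemma}\label{join}
Given $F_0,\dots,F_m:\w\to\w_1$, there is $H:\w\to\w_1$ such that for all
$B\sse\w$, $n\le m$ and $\beta\ge1$, if $\tp F_n(B)\ge\w^\beta$ then
$\tp H(B)\ge\w^\beta$.
\end{lemma}

\begin{proof}
Write $K^{(\beta)}$ for the $\beta$th Cantor-Bendixson derivative of a space $K$.
For nonempty countable $X\sse\w_1$ and $\beta\ge1$,
\begin{equation}\label{rank}
\tp X\ge\w^\beta\quad\text{iff}\quad\overline X^{(\beta)}\ne\emptyset.
\end{equation}
Indeed, $\overline X$ is homeomorphic to its order type $\delta+1$, and
$(\delta+1)^{(\beta)}\ne\emptyset$ iff $\delta\ge\w^\beta$. The points of
$\overline X$ in successor positions belong to $X$, so $\delta\ge\w^\beta$ iff
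$\tp X\ge\w^\beta$.

We use two classical facts. First, if $f:K\to L$ is a continuous surjection of
compact Hausdorff spaces, then $L^{(\beta)}\sse f(K^{(\beta)})$. Second, every
nonempty countable compact Hausdorff space is homeomorphic to a countable
successor ordinal \cite{MS}.

Let $\gamma<\w_1$ bound the ranges of the $F_n$, and let $\theta$ be a
homeomorphism from the product of $m+1$ copies of the space $\gamma+1$ onto a
countable ordinal. Put $H(k)=\theta(F_0(k),\dots,F_m(k))$. The composition of
$\theta^{-1}$ with the $n$th projection maps $\overline{H(B)}$ continuously onto
$\overline{F_n(B)}$. Now apply the first fact and \eqref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Suppose $u$ is not a $J_{\w^\beta}$-ultrafilter for any $\beta<\alpha$. Choose
$1\le\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$, and functions
$F_n:\w\to\w_1$ such that $\tp F_n(A)>\w^{\alpha_n}$ for all $A\in u$. Let
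$\lambda_n$ be least such that $F_n(k)<\lambda_n$ for almost all $k$. Since $F_n$
is not constant on any member of $u$, this is a countable limit ordinal. Fix an
increasing sequence $\seq{\lambda_{n,i}:i<\w}$ cofinal in it. The sets
\[
A_m=\set{k:F_n(k)\ge\lambda_{n,m}\text{ for all }n\le m}
\]
belong to $u$. Let $b$ be the depth of $\seq{A_m:m<\w}$. Then
\begin{equation}\label{bounded}
F_n(k)<\lambda_{n,i}\quad\text{implies}\quad b(k)\le\max(n,i).
\end{equation}
Let $H_m$ be given by Lemma \ref{join} for $F_0,\dots,F_m$. Choose $\gamma<\w_1$
above the ranges of all the $H_m$, and put
\[
F(k)=\gamma\cdot b(k)+H_{b(k)}(k).
\]

Fix $A\in u$ and $n<\w$. We show that $\tp F(A)\ge\w^{\alpha_n}$. Shrinking $A$,
we may assume that $b(k)\ge n$ and $F_n(k)<\lambda_n$ for all $k\in A$. Since
$\tp F_n(A)>\w^{\alpha_n}$, there is $i$ such that the set
$B=\set{k\in A:F_n(k)<\lambda_{n,i}}$ satisfies $\tp F_n(B)\ge\w^{\alpha_n}$. By
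\eqref{bounded}, $b$ takes only finitely many values on $B$. A finite union of
sets of order type less than $\w^{\alpha_n}$ again has order type less than
$\w^{\alpha_n}$. So for some $m\ge n$ the set $B'=B\cap b^{-1}\{m\}$ satisfies
$\tp F_n(B')\ge\w^{\alpha_n}$. Therefore
\[
\tp F(A)\ge\tp F(B')=\tp H_m(B')\ge\w^{\alpha_n}.
\]
As $n$ was arbitrary, $\tp F(A)\ge\w^\alpha$ for all $A\in u$. Hence $u$ is not a
$J_{\w^\alpha}$-ultrafilter.
\end{proof}

{\em Remark.} We have not decided whether an $\w^\w$-ultrafilter can exist when
there are no $P$-points, which is also asked in \cite{B}. By Theorem
\ref{reduction}, in such a model either $\mathfrak d>\aleph_1$ or (L) fails. The
Silver extensions of \cite{CG} have no $P$-points and satisfy
$\mathfrak d=\aleph_1$. Do they contain ordinal ultrafilters?

\end{document}
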